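\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ratmap}{\dashrightarrow}

\title[A sharp Maehara--Severi theorem]{A sharp Maehara--Severi theorem for approximate orbifold morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

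\begin{document}

\begin{abstract}
Bartsch, Javanpeykar and Rousseau proved that a smooth variety has only finitely many dominant rational maps with orbifold base of general type, up to birational equivalence of the target.
We show that the maps need not respect the orbifold structure.
The failure of a map $f$ to be a morphism to a pair $(Y,\Delta)$ is measured by an effective divisor $B_f$ on the source, and finiteness persists as long as $f^*(K_Y+\Delta)-2B_f$ is big.
The constant $2$ is optimal in every dimension.
For a fixed target it can be replaced by any constant greater than $1$, which is again optimal.
Both results follow from a rigidity theorem for correspondences.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By the theorems of de Franchis and Severi, a curve has only finitely many nonconstant maps to curves of genus at least two, up to isomorphism of the target \cite{Samuel}.
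In higher dimension, finiteness for a fixed target of general type is due to Kobayashi and Ochiai \cite{KO}, and to Tsushima \cite{Tsushima} in the logarithmic case.
For a varying target it is due to Maehara \cite{Maehara}, given the bounds on pluricanonical maps in \cite{HM,Takayama,Tsuji}.
Both statements were recently extended to Campana's orbifolds \cite{BJ,BJR}.
In all of these results, pluricanonical forms on the target pull back to forms whose poles lie in a fixed divisor.
Here we allow further poles, which may move with the map, and we find the exact proportion of such poles at which finiteness breaks down.
\smallbreak

We first recall the orbifold statement.
Two dominant rational maps from a smooth variety $U$ are \emph{equivalent} if they define the same subfield of $k(U)$.
Let $f\colon U\ratmap Y$ be dominant, with $Y$ smooth and proper, and resolve its indeterminacy.
For a prime divisor $E\subset Y$, let $m_f(E)$ be the least multiplicity of a component of $f^*E$ dominating $E$, or $\infty$ if there is none.
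Following Campana \cite{Campana}, put $\Delta_f=\sum_E(1-1/m_f(E))E$.
The map $f$ is \emph{of general type} if $K_Y+\Delta_f$ is big for every smooth proper model $Y$ of the target.

\begin{theorem*}[Bartsch--Javanpeykar--Rousseau \cite{BJR}]
Up to equivalence, a smooth variety in characteristic zero has only finitely many dominant rational maps of general type.
\end{theorem*}

A single reduced component of $f^*E$ removes $E$ from $\Delta_f$, however ramified the rest of $f^*E$ may be.
We will instead choose a boundary $\Delta$ on $Y$ freely and record the components that violate it.

Let $(X,D)$ be a \emph{log smooth pair}, that is, a smooth projective variety with a reduced simple normal crossings divisor.
Put $n=\dim X$ and fix a very ample divisor $H$ on $X$.
Let $Y$ be a normal projective variety of dimension $d\geq1$, let $\Delta$ be a $\QQ$-divisor with $K_Y+\Delta$ $\QQ$-Cartier, and let $f\colon X\ratmap Y$ be dominant.
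The map $f$ is defined at the generic point $\eta$ of any prime divisor $F\subset X$.
For $r$ sufficiently divisible, let $\sigma$ be an $r$-canonical form generating $\OO_Y(r(K_Y+\Delta))$ at $f(\eta)$.
Then $f^*\sigma$ is a nonzero rational section of $\Omega^d_X(\log D)^{\otimes r}$, and we write $\ord_F f^*\sigma$ for its order as such.
We define the \emph{defect divisor} of $f$ with respect to $(Y,\Delta)$ by
\[
B_f=\sum_{F\subset X}b_F F,\qquad b_F=\max\Bigl(0,-\frac1r\ord_Ff^*\sigma\Bigr).
\]

By a \emph{generic section} of $X$ we mean an intersection $X_0$ of $n-d$ members of $|H|$ whose coefficients are algebraically independent over $k$.
It has dimension $d$, and it is $X$ itself if $n=d$.

\begin{definition}\label{def:margin}
Let $c\geq0$ be rational.
We say that $f$ \emph{has margin $c$} with respect to $(Y,\Delta)$ if there is a birational morphism $\pi\colon X'\to X$, with $X'$ smooth projective and $f'=f\circ\pi$ a morphism, such that
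\[ f'^*(K_Y+\Delta)-c\widetilde B_f \]
is big on the preimage of a generic section.
Here $\widetilde B_f$ is the strict transform of $B_f$.
\end{definition}

A map of general type has a model with $B_f=0$ and $K_Y+\Delta_f$ big, so it has every margin (Lemma~\ref{lem:gentype}).
Our main result says that margin $2$ is enough.
Recall that $\Delta$ has \emph{standard coefficients} if they are of the form $1-1/m$ with $m\in\mathbb{Z}_{\geq1}\cup\{\infty\}$.

\begin{alphtheorem}\label{thm:main}
Let $(X,D)$ be a log smooth pair over an algebraically closed field of characteristic zero, and let $H$ be very ample on $X$.
Up to equivalence, there are only finitely many dominant rational maps $f\colon X\ratmap Y$ that have margin $2$ with respect to some log canonical pair $(Y,\Delta)$ with standard coefficients.
Their number is bounded in terms of $\dim X$, $\deg X$ and $\deg D$.
\end{alphtheorem}

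The comparison with \cite{BJR} is simplest when $f$ is a generically finite morphism.
Let $R=K_X+D-f^*(K_Y+\Delta)$ be the ramification divisor of the pairs, and let $R^{\mathrm{abs}}$ be obtained by replacing its coefficients with their absolute values.
Then $B_f$ is the negative part of $R$, and
\[ f^*(K_Y+\Delta)-2B_f=K_X+D-R^{\mathrm{abs}}. \]
Thus Theorem~\ref{thm:main} keeps the bigness of this divisor and removes the hypothesis that $R$ is effective.
It applies, for instance, to general triple covers $z^3+az+b=0$ of $\PP^n$ of large branch degree, for which $\Delta_f=0$ (Example~\ref{ex:triple}).

For a fixed target, a smaller margin suffices.
The next result extends the theorem of Kobayashi--Ochiai and its logarithmic and orbifold versions in characteristic zero.

\begin{alphtheorem}\label{thm:fixed}
Let $(X,D)$ and $H$ be as above, let $(Y,\Delta)$ be a projective log canonical pair, and let $c>1$.
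Then only finitely many dominant rational maps $X\ratmap Y$ have margin $c$ with respect to $(Y,\Delta)$.
\end{alphtheorem}

Both thresholds are exact.
For all $n\geq d\geq1$, and already with $D=0$, Theorem~\ref{thm:main} fails for every margin less than $2$ and Theorem~\ref{thm:fixed} fails for $c=1$; see Proposition~\ref{prop:sharp}.
\smallbreak

For a reduced boundary, Theorem~\ref{thm:main} gives a logarithmic Maehara theorem in which the open subset of the source is allowed to depend on the map.

\begin{alphcorollary}\label{cor:log}
For a log smooth pair $(Y,E)$ and a dominant map $f\colon X\ratmap Y$, let $N_f$ be the sum of the prime divisors of $X$ that map into $E$ and do not lie in $D$.
As $(Y,E)$ varies, the maps for which $f'^*(K_Y+E)-2\widetilde N_f$ is big on the preimage of a generic section form finitely many equivalence classes.
\end{alphcorollary}

For maps to curves the hypothesis is numerical.
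Let $f\colon X\ratmap C$ be dominant, with $C$ a smooth projective curve.
For $y\in C$, write $f^*y=\sum e_FF$ on $X$, let $q$ be the degree of this divisor, and put
\begin{equation}\label{eq:delta}
\delta_f(y)=\max_{m\in\mathbb{Z}_{\geq1}\cup\{\infty\}}
\Bigl(1-\frac1m-\frac2q\sum_{F\subset f^*y,\ F\not\subset D}\max\Bigl(0,1-\frac{e_F}m\Bigr)\deg F\Bigr).
\end{equation}
This is at least the coefficient $1-1/m_f(y)$ in the orbifold base of $X\setminus D\ratmap C$.
It is positive as soon as the multiple components and the components in $D$ together make up more than half of the fiber.

\begin{alphcorollary}\label{cor:curves}
Up to equivalence, only finitely many dominant maps $f\colon X\ratmap C$ to smooth projective curves satisfy $2g(C)-2+\sum_{y\in C}\delta_f(y)>0$.
\end{alphcorollary}

The proofs rest on a statement in which no target appears.
Let $(X_0,D_0)$ and $(X_1,D_1)$ be log smooth pairs of dimension $d$.
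A \emph{correspondence} is a closed subvariety $Z\subset X_0\times X_1$ of dimension $d$ dominating both factors.
Let $p_i\colon Z'\to X_i$ be the projections from a resolution of $Z$, and consider the intersection
\[ A_r(Z)=\HH^0\bigl(Z',p_0^*(\omega_{X_0}(D_0)^{\otimes r})\bigr)\cap\HH^0\bigl(Z',p_1^*(\omega_{X_1}(D_1)^{\otimes r})\bigr) \]
inside the space of rational $r$-canonical forms on $Z$.
It does not depend on $Z'$.
We call $Z$ \emph{positive} if, for some $r\geq1$, the ratios of elements of $A_r(Z)$ generate a field of transcendence degree $d$.

\begin{alphtheorem}\label{thm:corr}
Fix very ample divisors $H_i$ on $X_i$.
The number of positive correspondences of degree at most $\delta$ with respect to $H_0+H_1$ is finite, and bounded in terms of $d$, $\delta$ and the degrees of the $X_i$ and $D_i$.
\end{alphtheorem}

As in \cite{Maehara,GP,BJR}, the argument has a boundedness step and a rigidity step.
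For boundedness we follow \cite{BJR} in using the theorem of Hacon--McKernan--Xu \cite{HMX}.
For rigidity, \cite{BJR} uses weak positivity to show that a moving subspace of a fixed space of forms is constant.
When the poles move, there is no such fixed space.
We study instead the components of $X\times_YX$, as is classical for curves \cite{HS,Kani}.
We show that they cannot move by applying Bogomolov--Sommese vanishing to a Kodaira--Spencer map, a device familiar from work on moduli such as \cite{VZ}.
The main new point is Proposition~\ref{prop:positive}, which shows that margin $2$ makes these components positive.
The finiteness theorem of \cite{BJR} is not used, so we also obtain a different proof of it.

\subsection{Conventions}
The ground field $k$ is algebraically closed of characteristic zero, and varieties are integral.
Generic sections are defined over a fixed algebraically closed extension $k'$ of $k$ of infinite transcendence degree, and base change to $k'$ is omitted from the notation.
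The degree of a divisor $G$ on $X$ is $G\cdot H^{n-1}$.
Boundaries of log canonical pairs are effective $\QQ$-divisors.
Sections of multiples of log canonical divisors, and their pullbacks under generically finite maps, are always regarded as rational pluricanonical forms.

\section{Preliminaries}

\subsection{The defect divisor}

We begin with the local computation of $B_f$.

\begin{lemma}\label{lem:local}
Suppose that $Y$ is smooth and that $\Delta$ has simple normal crossings support and coefficients in $[0,1]$.
Let $F\subset X$ be a prime divisor.
\begin{enumerate}
\item We have $b_F\leq1$. Moreover $b_F=0$ if $F\subset D$, or if $F$ does not map into the support of $\Delta$.
\item Suppose that $F\not\subset D$ dominates a prime divisor $E$ with coefficient $1-a$ in $\Delta$, and that $F$ has multiplicity $e$ in $f^*E$. Then $b_F=\max(0,1-ea)$.
\end{enumerate}
\end{lemma}
\begin{proof}
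The form $\sigma$ is regular outside the support of $\Delta$ and logarithmic along it.
Hence $f^*\sigma$ is a section of $\Omega_X^d(\log F)^{\otimes r}$ at the generic point of $F$, and it is regular there if $F$ does not map into that support.
This proves (1).

For (2), choose coordinates at a general point of $E$ with $E=\{y_1=0\}$.
Then we may take
\[ \sigma=y_1^{ra}\Bigl(\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_d\Bigr)^{\otimes r}. \]
The pullback of the form in parentheses has a logarithmic pole along $F$ with residue $e\,dy_2\wedge\dots\wedge dy_d$.
This residue is nonzero because $F$ dominates $E$.
Thus $\ord_Ff^*\sigma=rea-r$.
\end{proof}

The next lemma shows that Theorem~\ref{thm:main} contains the theorem of \cite{BJR}.

\begin{lemma}\label{lem:gentype}
Let $U$ be a smooth variety, and let $(X,D)$ be a log smooth pair such that $X\setminus D$ is a dense open of $U$.
Every nonconstant map of general type on $U$ has a smooth projective model $Y$ of its target, with a log canonical boundary $\Delta$ with standard coefficients, such that $K_Y+\Delta$ is big and $B_f=0$.
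In particular, it has every margin.
\end{lemma}
\begin{proof}
Shrinking the source can only increase $\Delta_f$, so we may assume that $U=X\setminus D$.
Start with any smooth projective model $Y$.
Only finitely many prime divisors of $X$ are mapped into codimension at least two, and their valuations restrict to multiples of divisorial valuations of $k(Y)$.
After blowing up $Y$, every prime divisor of $X$ therefore dominates either $Y$ or a divisor of $Y$.
This persists under further blowups, so we may also assume that $\Delta=\Delta_f$ has simple normal crossings support (compare the neat models in \cite[Section~2]{BJR}).

By hypothesis $K_Y+\Delta$ is big.
In Lemma~\ref{lem:local}(2) we have $a=1/m_f(E)$ and $e\geq m_f(E)$, and all remaining divisors are covered by Lemma~\ref{lem:local}(1).
Hence $B_f=0$.
Finally, a generic section is generically finite over $Y$, so the pullback of $K_Y+\Delta$ to it is big.
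\end{proof}

\subsection{Generic sections}

Let $X_0$ be a generic section and put $D_0=D|_{X_0}$.
By Bertini's theorems, $(X_0,D_0)$ is a log smooth pair, and $X_0'=\pi^{-1}(X_0)$ is a smooth variety birational to $X_0$.
The restriction $f_0\colon X_0\ratmap Y$ is dominant and generically finite.

\begin{lemma}\label{lem:restrict}
If $f$ has margin $c$ with respect to $(Y,\Delta)$, then so does $f_0$.
\end{lemma}
\begin{proof}
Let $V\subset X$ be the open set over which $\pi$ is an isomorphism.
Its complement has codimension at least two, and meets $X_0$ in codimension at least two.
For $r$ sufficiently divisible, pullback of forms gives a map
\[ f^*\OO_Y(r(K_Y+\Delta))\longrightarrow\Omega^d_X(\log D)^{\otimes r}\otimes\OO_X(rB_f) \]
which is regular in codimension one on $V$, hence on all of $V$.
Restrict it to $X_0\cap V$ and apply $\Omega_X^d(\log D)|_{X_0}\to\omega_{X_0}(D_0)$.
This gives $B_{f_0}\leq B_f|_{X_0}$, and therefore $\widetilde B_{f_0}\leq\widetilde B_f|_{X_0'}$.
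Adding an effective divisor preserves bigness.
\end{proof}

\subsection{Fiber products}

Given dominant generically finite maps $f_i\colon X_i\ratmap Y$ for $i=0,1$, let $U_i\subset X_i$ be the open set on which $f_i$ is an \'etale morphism.
We write $Z(f_0,f_1)$ for the closure of $U_0\times_YU_1$ in $X_0\times X_1$.
Each of its irreducible components is a correspondence.

One generic section need not determine the equivalence class of a map.
For example, all projections of $\PP^2$ from a point restrict to isomorphisms on a generic line.
We therefore use two.

\begin{lemma}\label{lem:recover}
Let $X_0$ and $X_1$ be generic sections whose coefficients are jointly algebraically independent over $k$, and let $f_i=f|_{X_i}$.
Then $Z(f_0,f_1)$ determines the equivalence class of $f$.
\end{lemma}
\begin{proof}
Let $U\subset X$ be a dense open on which $f$ is a smooth morphism, and let $\Gamma$ be the closure of $U\times_YU$ in $X\times X$.
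By descent, $k(Y)$ consists of the functions in $k(X)$ whose two pullbacks to $\Gamma$ agree.
It thus suffices to show that $\Gamma$ is the smallest closed subset defined over $k$ that contains $Z(f_0,f_1)$.

Clearly $\Gamma$ contains $Z(f_0,f_1)$.
Conversely, let $W\subset X\times X$ be an open set defined over $k$ that meets $\Gamma$.
Then $W$ meets $F_0\times F_1$ for some $y\in Y(k)$ and some components $F_0,F_1$ of the fiber $U_y$.
Each $F_i$ is smooth of dimension $n-d$.
Hence $X_i$ meets $F_i$ transversally at a point $x_i$ that is generic in $F_i$ over $k$, and $f_i$ is \'etale at $x_i$.
Since $x_i$ is algebraic over the coefficients of $X_i$, the pair $(x_0,x_1)$ is generic in $F_0\times F_1$.
It therefore lies in $W\cap Z(f_0,f_1)$.
\end{proof}

\section{Bounds on the degrees of correspondences}

In this section we show that any margin greater than $1$ bounds the degree of the fiber product.
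Standard coefficients are needed only for the following result \cite[Theorem~1.3]{HMX}.

\begin{theorem}[Hacon--McKernan--Xu]\label{thm:hmx}
For each $d$ there is an integer $r_d\geq1$ with the following property.
If $(Y,\Delta)$ is a projective log canonical pair of dimension $d$ with standard coefficients and $K_Y+\Delta$ is big, then the ratios of sections of $\lfloor r_d(K_Y+\Delta)\rfloor$ generate $k(Y)$.
\end{theorem}

\begin{lemma}\label{lem:height}
Suppose that $\dim X=\dim Y$ and that $f$ has margin $c>1$ with respect to $(Y,\Delta)$.
Then $K_Y+\Delta$ is big.
Moreover, if $s_0,\dots,s_N$ are nonzero sections of $\lfloor r(K_Y+\Delta)\rfloor$, there is an effective divisor $G$ on $X$ such that
\[ f^*(s_j/s_0)\in\HH^0(X,G)\ \text{ for all }j,\qquad \deg G\leq\frac{rc}{c-1}\deg(K_X+D). \]
\end{lemma}
\begin{proof}
The divisor $f'^*(K_Y+\Delta)$ is big and $f'$ is generically finite, so $K_Y+\Delta$ is big.
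Put $P=\pi_*f'^*(K_Y+\Delta)$.
With compatible choices of canonical divisors, the definition of $B_f$ gives $P\leq K_X+D+B_f$.
The pushforward of a big divisor has positive degree, so $\deg P>c\deg B_f$.
Together these give
\[ \deg P\leq\frac{c}{c-1}\deg(K_X+D). \]
Each $\Div(s_j)+r\Delta$ is an effective $\QQ$-Cartier divisor, $\QQ$-linearly equivalent to $r(K_Y+\Delta)$.
Put $G_j=\pi_*f'^*(\Div(s_j)+r\Delta)$.
Then $G_j$ is effective of degree $r\deg P$, and $\Div f^*(s_j/s_0)=G_j-G_0$.
We may take $G=\lfloor G_0\rfloor$.
\end{proof}

\begin{lemma}\label{lem:bezout}
For $i=0,1$, let $X_i$ be a smooth projective variety of dimension $d$ with a very ample divisor $H_i$, and let $f_i\colon X_i\ratmap Y$ be dominant and generically finite.
Suppose that $k(Y)=k(g_1,\dots,g_N)$ and that $f_i^*g_j\in\HH^0(X_i,G_i)$, where $G_i$ is effective of degree at most an integer $e\geq1$.
Then every component $Z$ of $Z(f_0,f_1)$ satisfies $\deg Z\leq e^d\deg(X_0\times X_1)$.
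\end{lemma}
\begin{proof}
A projective variety of degree $\ell$ is cut out, as a set, by hypersurfaces of degree $\ell$.
Applying this to the components of $G_i$ and taking products, we find a nonzero section $a_i$ of $eH_i$ vanishing along $G_i$.
Then $a_{ij}=a_if_i^*g_j$ is also a section of $eH_i$.

Let $\Sigma\subset X_0\times X_1$ be the common zero locus of the sections $a_{0j}\otimes a_1-a_0\otimes a_{1j}$ of $e(H_0+H_1)$.
Since the $g_j$ embed a dense open of $Y$ in affine space, $\Sigma$ agrees with $Z(f_0,f_1)$ on a product of dense opens of $X_0$ and $X_1$.
This product contains the generic point of $Z$, so $Z$ is a component of $\Sigma$.
In the embedding given by $e(H_0+H_1)$, the set $\Sigma$ is a linear section of $X_0\times X_1$.
The refined B\'ezout theorem \cite[Example~12.3.1]{Fulton} gives $e^d\deg Z\leq e^{2d}\deg(X_0\times X_1)$.
\end{proof}

\section{Positivity of fiber products}

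In this section $\Delta$ is any $\QQ$-divisor such that $K_Y+\Delta$ is $\QQ$-Cartier.

\begin{lemma}\label{lem:poles}
Suppose that $\dim X=\dim Y$, and let $c\geq0$ be rational.
For $r$ sufficiently divisible,
\[ \HH^0\bigl(X',r(f'^*(K_Y+\Delta)-c\widetilde B_f)\bigr)\subset\HH^0\bigl(X,r(K_X+D+(1-c)B_f)\bigr). \]
\end{lemma}
\begin{proof}
At the generic point of a prime divisor $F\subset X$, a form on the left is $g\,f^*\sigma$ with $\ord_Fg\geq crb_F$.
Since $\ord_Ff^*\sigma\geq-rb_F$, it has order at least $(c-1)rb_F$ as a section of $\omega_X(D)^{\otimes r}$.
\end{proof}

Thus forms from $Y$ have poles bounded by $B_f$, while for $c=2$ we obtain forms vanishing along $B_f$.
On a fiber product, the zeros of each factor cancel the poles of the other.

\begin{proposition}\label{prop:positive}
For $i=0,1$, let $(X_i,D_i)$ be a log smooth pair of dimension $d=\dim Y$, and let $f_i\colon X_i\ratmap Y$ have margin $2$ with respect to $(Y,\Delta)$.
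Then every component $Z$ of $Z(f_0,f_1)$ is positive.
\end{proposition}
\begin{proof}
Write $K_i=K_{X_i}+D_i$ and $B_i=B_{f_i}$, and let $f_i'\colon X_i'\to Y$ be as in Definition~\ref{def:margin}.
Choose $r$ sufficiently divisible that each of the spaces
\[ V_i=\HH^0\bigl(X_i',r(f_i'^*(K_Y+\Delta)-2\widetilde B_i)\bigr) \]
defines a generically finite map.
Let $Z'$ be a resolution of $Z$, with projections $p_i\colon Z'\to X_i$.
Take $s_0\in V_0$ and $s_1\in V_1$, viewed as rational forms on $Z'$.
By Lemma~\ref{lem:poles} with $c=2$,
\begin{equation}\label{eq:zeros}
s_0\in\HH^0\bigl(Z',rp_0^*(K_0-B_0)\bigr).
\end{equation}

Next we bound the poles of $s_1$ in terms of $X_0$.
If $\sigma$ generates $\OO_Y(r(K_Y+\Delta))$ on an open set, then $s_1/\sigma$ is a section of the finite $\OO_Y$-algebra $f'_{1*}\OO_{X_1'}$ on that set.
Since $Y$ is normal, the characteristic polynomial of $s_1/\sigma$ for $k(X_1)/k(Y)$ has regular coefficients.
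These polynomials glue to an equation
\[ s_1^q+a_1s_1^{q-1}+\dots+a_q=0,\qquad a_j\in\HH^0\bigl(Y,jr(K_Y+\Delta)\bigr), \]
where $q=\deg f_1$.
The two maps $Z'\ratmap Y$ agree, so we may pull back the $a_j$ through $X_0$.
By Lemma~\ref{lem:poles} with $c=0$, the form $a_j$ is then a section of $jrp_0^*(K_0+B_0)$.
As $Z'$ is normal, the equation gives
\begin{equation}\label{eq:poles}
s_1\in\HH^0\bigl(Z',rp_0^*(K_0+B_0)\bigr).
\end{equation}

By \eqref{eq:zeros} and \eqref{eq:poles}, the product $s_0s_1$ is a section of $2rp_0^*K_0$.
By symmetry it is also a section of $2rp_1^*K_1$, so $s_0s_1\in A_{2r}(Z)$.
Fixing $s_1\neq0$ and varying $s_0$, we obtain forms whose ratios generate a field of transcendence degree $d$.
\end{proof}

\section{Rigidity of positive correspondences}

We use the following vanishing theorem; see \cite[Corollary~6.9]{EV}.

\begin{theorem}[Bogomolov--Sommese]\label{thm:bs}
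Let $(Z,E)$ be a log smooth pair and let $\mathcal M$ be a line bundle with a nonzero map to $\Omega^p_Z(\log E)$.
Then $\kappa(\mathcal M)\leq p$.
\end{theorem}

\begin{proposition}\label{prop:rigid}
Let $\rho\colon T\to S$ be a dominant morphism of varieties.
For $i=0,1$, let $(\mathcal X_i,\mathcal D_i)\to S$ be a flat projective family of log smooth pairs of dimension $d$.
Let $(Z_t)_{t\in T}$ be a flat family of correspondences between the fibers over $\rho(t)$.
If $Z_t$ is positive for a dense set of $t\in T(k)$, then the union of the $Z_t$ in $\mathcal X_0\times_S\mathcal X_1$ has dimension $\dim S+d$.
\end{proposition}
\begin{proof}
The total space of the family $(Z_t)$ is irreducible, so we may shrink $S$ and $T$ freely.
We may thus assume that $S$, $T$ and $\rho$ are smooth, that $T$ is affine, and that the $\mathcal D_i$ have relative normal crossings.
Choose a resolution $\mathcal Z$ of the total space, with projections $p_i\colon\mathcal Z\to\mathcal X_i$, such that the reduced divisor $E=p_0^{-1}(\mathcal D_0)\cup p_1^{-1}(\mathcal D_1)$ has simple normal crossings.
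After shrinking $T$, the variety $\mathcal Z$ and all strata of $E$ are smooth over $T$, and $\mathcal Z_t$ is a resolution of $Z_t$ for every $t$.

Put $\mathcal L_i=p_i^*(\omega_{\mathcal X_i/S}(\mathcal D_i))$.
Pullback of forms and restriction to fibers give maps
\begin{equation}\label{eq:lifts}
\mathcal L_i\longrightarrow\Omega^d_{\mathcal Z/S}(\log E)\longrightarrow\omega_{\mathcal Z/T}(E).
\end{equation}
The composite identifies $\mathcal L_i$ with $\omega_{\mathcal Z/T}(E-R_i)$ for an effective divisor $R_i$.
Consider the line bundle
\[ \mathcal M=\mathcal L_0\cap\mathcal L_1=\omega_{\mathcal Z/T}\bigl(E-\max(R_0,R_1)\bigr). \]
Shrink $T$ so that the support of $R_0+R_1$ cuts a reduced divisor on every fiber.
Then the maximum commutes with restriction to fibers, so $\HH^0(\mathcal Z_t,\mathcal M_t^{\otimes r})=A_r(Z_t)$ for all $r$ and $t$.
In particular, $\mathcal M_t$ is big for a dense set of $t$.

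Let $\partial$ be a vector field on $T$ tangent to the fibers of $\rho$.
The map $\mathcal Z\to\mathcal X_i\times_ST$ is generically \'etale.
Hence there is a unique rational vector field $\partial_i$ on $\mathcal Z$ that lifts $\partial$ and is killed by $dp_i$.
The difference $\zeta=\partial_0-\partial_1$ is tangent to the fibers of $\mathcal Z\to T$.
We claim that contraction with $\zeta$ is a regular map
\begin{equation}\label{eq:ks}
\iota_\zeta\colon\mathcal M\longrightarrow\Omega^{d-1}_{\mathcal Z/T}(\log E).
\end{equation}

Indeed, by \eqref{eq:lifts}, a local section $\mu$ of $\mathcal M$ has two lifts $\mu_0,\mu_1$ to $\Omega^d_{\mathcal Z/S}(\log E)$, and $\iota_{\partial_i}\mu_i=0$.
Their difference restricts to zero on the fibers over $T$.
Therefore the relative form obtained by contracting $\mu_1-\mu_0$ with a lift of $\partial$ does not depend on the lift.
Locally, $\partial$ has a regular lift $\partial'$ tangent to $E$.
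As forms relative to $T$, we then have
\[ \iota_\zeta\mu=\iota_{\partial_0}\mu_1=\iota_{\partial_0}(\mu_1-\mu_0)=\iota_{\partial'}(\mu_1-\mu_0). \]
The last expression is a regular section of $\Omega^{d-1}_{\mathcal Z/T}(\log E)$, which proves the claim.

By Theorem~\ref{thm:bs}, the map \eqref{eq:ks} vanishes on every fiber on which $\mathcal M$ is big.
These fibers are dense, so $\zeta=0$.
Thus every $\partial$ has a lift that is killed by both $dp_0$ and $dp_1$.
At a general point, the differential of $\mathcal Z\to\mathcal X_0\times_S\mathcal X_1$ therefore has a kernel of dimension at least $\dim T-\dim S$.
Since $\dim\mathcal Z=\dim T+d$ and the characteristic is zero, the image has dimension at most $\dim S+d$.
Equality holds because the image dominates $\mathcal X_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
By general projection, embed each $X_i$ in $\PP^{2d+1}$ using sections of $H_i$.
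Reduced equidimensional subschemes of bounded degree in a fixed projective space have finitely many Hilbert polynomials.
Hence the tuples $(X_0,D_0,X_1,D_1,Z)$ with the given bounds on the degrees, where $Z$ is any correspondence, form a constructible subset $\mathcal T$ of a finite type part of a product of Hilbert schemes.
Let $\rho$ be the map forgetting $Z$.
We must bound the number of positive points in a fiber of $\rho$.

By noetherian induction, it suffices to do so on some dense open of each locally closed subvariety $T\subset\mathcal T$.
If the positive points are not dense in $T$, we remove their closure.
Otherwise, let $S$ be a dense open of $\overline{\rho(T)}$ contained in $\rho(T)$, and replace $T$ by the preimage of $S$.
By Proposition~\ref{prop:rigid}, for general $s\in S$, all the $Z_t$ with $\rho(t)=s$ lie in a single closed set of dimension $d$.
They are distinct irreducible components of that set, so they are finite in number.
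Thus $T\to S$ is generically finite.
On a dense open of $T$ it is quasi-finite, and so has fibers of bounded cardinality.
\end{proof}

\section{The proof of the finiteness theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may fix $d=\dim Y$.
Choose generic sections $X_0,X_1$ as in Lemma~\ref{lem:recover}, and put $D_i=D|_{X_i}$.
They do not depend on the map.
We have $\deg X_i=\deg X$ and $\deg D_i=\deg D$.
Adjunction on a curve section gives $\deg K_{X_i}\leq(\deg X)^2$.

Let $f$ and $(Y,\Delta)$ be as in the theorem.
By Lemma~\ref{lem:restrict}, both restrictions $f_i$ have margin $2$.
By Lemma~\ref{lem:height} and Theorem~\ref{thm:hmx}, the hypotheses of Lemma~\ref{lem:bezout} hold with
\[ e=2r_d\bigl((\deg X)^2+\deg D\bigr). \]
Hence the components of $Z(f_0,f_1)$ have degree at most $e^d\deg(X_0\times X_1)$.
They are positive by Proposition~\ref{prop:positive}.
By Theorem~\ref{thm:corr}, applied over $k'$, they belong to a finite set which is independent of $f$ and whose size is bounded in terms of $d$, $\deg X$ and $\deg D$.
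There are thus boundedly many possibilities for $Z(f_0,f_1)$, and Lemma~\ref{lem:recover} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix a generic section $X_0$.
It lies in no proper closed subset of $X$ defined over $k$, so a map $f$ is determined by its restriction $f_0$.
Fix also a log resolution $\nu\colon Y'\to Y$, and let $E$ be the reduced sum of the exceptional divisors and the strict transform of $\Delta$.
Since the pair is log canonical, $\nu^*(K_Y+\Delta)\leq K_{Y'}+E$.

Let $f$ have margin $c$, so that $f_0$ does too.
The set $Z(f_0,\nu)\subset X_0\times Y'$ is the graph of $\nu^{-1}\circ f_0$.
By Lemma~\ref{lem:height}, the divisor $K_Y+\Delta$ is big, so we can fix sections of a multiple of it whose ratios generate $k(Y)$.
Lemmas~\ref{lem:height} and~\ref{lem:bezout} then bound the degree of the graph independently of $f$.

The divisor $f_0'^*(K_Y+\Delta)-\widetilde B_{f_0}$ is big.
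For $r$ sufficiently divisible, the sections of its $r$-th multiple are sections of $r(K_{X_0}+D_0)$, by Lemma~\ref{lem:poles} with $c=1$.
On a resolution of the graph they are also sections of the pullback of $r(K_{Y'}+E)$.
Hence the graph is a positive correspondence between $(X_0,D_0)$ and $(Y',E)$, and Theorem~\ref{thm:corr} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
By Lemma~\ref{lem:local}(1) we have $B_f\leq N_f$, so $f$ has margin $2$ with respect to $(Y,E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
As a function of $a=1/m\in[0,1]$, the expression in \eqref{eq:delta} is piecewise linear with breaks among the numbers $1/e_F$.
Its maximum on $[0,1]$ is therefore attained at $1/m_y$ for some $m_y\in\mathbb Z_{\geq1}\cup\{\infty\}$.
We may take $m_y=1$ whenever $f^*y$ is reduced and has no component in $D$, which covers all but finitely many $y$.
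For $\Delta=\sum_y(1-1/m_y)[y]$, Lemma~\ref{lem:local} shows that $f'^*(K_C+\Delta)-2\widetilde B_f$ has degree
\[ q\Bigl(2g(C)-2+\sum_{y\in C}\delta_f(y)\Bigr) \]
on a generic curve section.
If this is positive, then $f$ has margin $2$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Optimality and examples}

We first show that neither threshold can be lowered.

\begin{proposition}\label{prop:sharp}
Let $n\geq d\geq1$. In both statements $D=0$ and $H$ is arbitrary.
\begin{enumerate}
\item There is a smooth projective $n$-fold with infinitely many inequivalent maps to log canonical pairs of dimension $d$ with standard coefficients, each having every margin $c<2$.
\item There are a smooth projective $n$-fold $X$ and a log smooth pair $(Y,\Delta)$ of dimension $d$ such that infinitely many inequivalent maps $X\to Y$ have margin $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
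Suppose first that $n=d=1$.

For (1), let $h\colon C\to E$ be a double cover of an elliptic curve, branched at two points $p_1,p_2$.
For general $t\in E$, let $\phi_t\colon E\to\PP^1$ be the quotient by $x\mapsto t-x$, with branch points $y_1,\dots,y_4$.
The maps $f_t=\phi_t\circ h$ have degree $4$ and are pairwise inequivalent.
Put
\[ \Delta_t=\tfrac12\bigl([y_1]+\dots+[y_4]+[\phi_t(p_1)]+[\phi_t(p_2)]\bigr). \]
The six points are distinct, and $\deg(K_{\PP^1}+\Delta_t)=1$.
The fibers of $f_t$ over the $y_j$ have multiplicities $(2,2)$, and those over the $\phi_t(p_i)$ have multiplicities $(2,1,1)$.
By Lemma~\ref{lem:local}, the divisor $B_{f_t}$ consists of four points with coefficient $1/2$.
Hence $f_t^*(K_{\PP^1}+\Delta_t)-cB_{f_t}$ has degree $4-2c$.

For (2), let $C$ be the Fermat quartic $x^4+y^4=1$, and let $f_m=x^{4m}$ for $m\geq1$.
Each $f_m$ is unramified outside $\Delta=[0]+[1]+[\infty]$, and $B_{f_m}$ is the reduced preimage of $\Delta$.
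By the Riemann--Hurwitz formula, $f_m^*(K_{\PP^1}+\Delta)-B_{f_m}=K_C$, which is ample.

For general $n$ and $d$, take in either case $X=C^d\times\PP^{n-d}$ and $Y=\PP^1\times C^{d-1}$.
Use the maps above on the first factor and the identity on $C^{d-1}$, and pull back the boundary from $\PP^1$.
For the stated values of $c$, the divisor in Definition~\ref{def:margin} is the pullback of an ample divisor on $C^d$.
It is therefore big on a generic section.
\end{proof}

In the first example $K_Y+\Delta$ is ample and $f^*(K_Y+\Delta)-2B_f$ is nef.
So bigness cannot be replaced by nefness in Theorem~\ref{thm:main}, even for such pairs.

Next we show that Theorem~\ref{thm:main} covers maps that are not of general type, in every dimension.

\begin{example}\label{ex:triple}
Let $m>n+1$, and let $a$ and $b$ be general forms of degrees $2m$ and $3m$ on $\PP^n$.
The equation $z^3+az+b=0$ defines a smooth projective variety $X$ in the total space of $\OO(m)$, with a triple cover $f\colon X\to\PP^n$.
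Its branch divisor $G=\{4a^3+27b^2=0\}$ is reduced and has multiplicity at most two everywhere.
Thus $(\PP^n,\frac12G)$ is log canonical.
On $X$ we have
\[ 4a^3+27b^2=(3z^2+a)^2(3z^2+4a), \]
and the ramification divisor of $f$ is $\{3z^2+a=0\}$.
Over a general point of each component of $G$ the cubic has a simple root.
Hence $\Delta_f=0$, and $f$ is not of general type.
On the other hand, with $D=0$ and $L=f^*\OO(1)$,
\[ B_f=\tfrac12\{3z^2+4a=0\}\sim_\QQ mL,\qquad f^*\bigl(K_{\PP^n}+\tfrac12G\bigr)-2B_f\sim_\QQ(m-n-1)L. \]
So $f$ has margin $2$.
\end{example}

We close with two limits of the method.

\begin{remark}[Other coefficients]
The result of \cite{HMX} holds for coefficients in any fixed subset of $[0,1]$ satisfying the descending chain condition, and hence so does Theorem~\ref{thm:main}.
For maps to curves, all rational coefficients in $[0,1]$ are allowed at once, since the proof of Corollary~\ref{cor:curves} shows that the best choice is standard.
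For $\dim Y\geq2$ we do not know whether the condition on the coefficients can be dropped entirely.
Only boundedness is missing, because Proposition~\ref{prop:positive} holds for every $\Delta$.
\end{remark}

\begin{remark}[The size of the bound]
The bound in Theorem~\ref{thm:main} comes from noetherian induction and is not explicit.
For maps between curves of genus at least two, explicit bounds are given in \cite{HS,Kani,Tanabe}.
We have not determined the order of growth for maps of margin $2$.
\end{remark}

\end{document}
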